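# Binomial dual generators of complete intersections: a proof by division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibata determined, over any field and without assuming homogeneity, which binomials are Macaulay dual generators of complete intersections, and he computed their annihilators. We give a short, self-contained proof of his full theorem. The annihilator is the colon of an ideal of pure powers by a binomial $g$. Apart from an essentially two-variable case, it is a complete intersection exactly when $g$ divides one of these powers modulo the others. The remainder of this division gives the numerical criterion, and the quotient gives the missing generator.

## 1. The theorem

Let $k$ be any field, let $m,n\ge1$, and put $N=m+n$. The ring $R=k[x_1,\dots,x_N]$ acts on $S=k[X_1,\dots,X_N]$ by contraction: $x^\lambda\circ X^\mu=X^{\mu-\lambda}$ if $\mu\ge\lambda$ componentwise, and $x^\lambda\circ X^\mu=0$ otherwise. Put $\mathfrak m=(x_1,\dots,x_N)$.

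For $0\ne F\in S$, the ideal $J=\operatorname{Ann}_R(F)$ is $\mathfrak m$-primary. The ring $R/J$ is a *complete intersection* if $JR_{\mathfrak m}$ is generated by $N$ elements, that is, if $\dim_kJ/\mathfrak mJ=N$. Whenever this happens below, we find $N$ generators of $J$ itself.

**Theorem** (Shibata [S, Theorem 1.3]). *Let*
$$F=X_1^{a_1}\cdots X_N^{a_N}\bigl(c_1X_1^{b_1}\cdots X_m^{b_m}-c_2X_{m+1}^{b_{m+1}}\cdots X_N^{b_N}\bigr),$$
*where $a_i,b_i\in\mathbb Z_{\ge0}$ and $c_1,c_2\in k\setminus\{0\}$. Suppose that the nonzero $b_i$ are exactly $b_1,\dots,b_{d_1}$ and $b_{m+1},\dots,b_{m+d_2}$, where $d_1\le m$, $d_2\le n$ and $d_1\ge d_2\ge1$. Put $J=\operatorname{Ann}_R(F)$ and*
$$v=\min\{j\ge1:(x_1^{b_1}\cdots x_m^{b_m})^j\circ X_1^{a_1}\cdots X_m^{a_m}=0\}.$$

**(1)** *$R/J$ is a complete intersection if and only if either*

- *(a) $d_1=d_2=1$, or*
- *(b) $d_1\ge2$, $d_2=1$ and $a_{m+1}+1\ge vb_{m+1}$.*

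**(2)** *Suppose $d_1=d_2=1$. Put $w=\min\{j\ge1:a_{m+1}+1\le jb_{m+1}\}$ and $I=(x_i^{a_i+1}:i\ne1,m+1)$.*

- *(a) If $v<w$, then*
$$J=\Bigl(x_1^{a_1+b_1+1},\ \sum_{i=0}^vc_1^{v-i}c_2^ix_1^{ib_1}x_{m+1}^{a_{m+1}+1-ib_{m+1}}\Bigr)+I.$$
- *(b) If $v>w$, then*
$$J=\Bigl(x_{m+1}^{a_{m+1}+b_{m+1}+1},\ \sum_{i=0}^wc_1^ic_2^{w-i}x_1^{a_1+1-ib_1}x_{m+1}^{ib_{m+1}}\Bigr)+I.$$
- *(c) If $v=w$, then $J=(p,q)+I$, where*
$$p=\sum_{i=0}^vc_1^{v-i}c_2^ix_1^{ib_1}x_{m+1}^{(v-i)b_{m+1}},\qquad q=\sum_{i=0}^{v-1}c_1^{v-1-i}c_2^ix_1^{a_1+1-(v-1-i)b_1}x_{m+1}^{a_{m+1}+1-ib_{m+1}}.$$

**(3)** *Suppose $d_2=1$ and $a_{m+1}+1\ge vb_{m+1}$. Then*
$$J=\bigl(x_1^{a_1+b_1+1},\dots,x_m^{a_m+b_m+1},\ p,\ x_{m+2}^{a_{m+2}+1},\dots,x_N^{a_N+1}\bigr),$$
*where $p=\sum_{i=0}^vc_1^{v-i}c_2^i(x_1^{b_1}\cdots x_m^{b_m})^ix_{m+1}^{a_{m+1}+1-ib_{m+1}}$.*

### Previous proofs

Altafi, Dinu, Faridi, Masuti, Miró-Roig, Seceleanu and Villamizar [A, Theorem 4.1 and Corollary 4.3] treated homogeneous binomials in three variables. They use the Buchsbaum–Eisenbud structure theorem, and they also obtain minimal free resolutions.

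Di Gennaro and Miró-Roig [DM, Theorem 3.3] proved the criterion, with the generators for $d_1\ge2$, for homogeneous binomials over an algebraically closed field of characteristic zero. For sufficiency they compare socle degrees of graded Gorenstein algebras. For necessity they count generators when $d_2\ge2$. When $d_2=1$, they find the degree of the last generator from the socle degree and then follow a chain of cancellations among its terms. They do not give the formulas in (2).

To my knowledge, Shibata's is the only earlier proof of the full statement. It uses five lemmas and three propositions:

- Necessity takes two separate generator-exchange arguments.
- Part (3) takes a minimal-counterexample argument on numbers of terms.
- Part (2c) uses the theorem that Gorenstein ideals of codimension two are complete intersections, together with determinantal formulas for socles and links.

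### What is new

The contribution here is the proof. Parts (3), (2a) and (2b) follow by cancelling one factor in the geometric-series identity. Part (2c) is a short computation with the same identity. Necessity is a single argument for all $d_2$, which shows that the complete intersection property forces a divisibility.

The only tools are Nakayama's lemma and division by a monic polynomial. The proof uses no grading, Gorenstein duality, socle computation, determinant or chain of cancelling terms. It quotes no result from the papers above.

Several ingredients are known. Writing an annihilator as a colon ideal is standard in linkage theory [PS], and Step 2 of §2.4 is an elementary instance of the symmetry of linkage. The idea of Step 1, that $N-1$ pure powers are minimal generators, appears in [DM] in the graded case with $d_2=1$. For binary forms, Bhat, Carlini, Masuti and Sebastian [B, §4] multiply Shibata's generators by $g$ to test whether they are square-free. We use the same products to prove that these polynomials generate.

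## 2. The proof

### 2.1. Setup

Put $e_i=a_i+b_i+1$, and abbreviate
$$y=x_{m+1},\qquad a=a_{m+1},\qquad b=b_{m+1}\ge1,\qquad e=a+b+1.$$
Define
$$u=c_2x_1^{b_1}\cdots x_m^{b_m},\qquad t=c_1x_{m+1}^{b_{m+1}}\cdots x_N^{b_N},\qquad g=t-u,\qquad h_j=\sum_{i=0}^ju^it^{j-i}.$$
Thus $gh_j=t^{j+1}-u^{j+1}$. Let
$$P=(x_i^{e_i}:i\ne m+1),\qquad Q=P+(y^e),\qquad D=R/P.$$
Then $D=C[y]$, where $C=k[x_i:i\ne m+1]/(x_i^{e_i}:i\ne m+1)$. In particular, $y$ is a nonzerodivisor of $D$, and all other variables are nilpotent in $D$.

The monomial $M=\prod_iX_i^{a_i+b_i}$ has annihilator $Q$, and $F=g\circ M$. Hence
$$J=Q:g,\qquad\text{so}\qquad P\subset J\quad\text{and}\quad JD=(y^e):_Dg. \tag{A}$$
Also, $u^j\in P$ if and only if $(j-1)b_i>a_i$ for some $i\le m$. By the definition of $v$, this says that
$$u^j=0\text{ in }C\iff j\ge v+1. \tag{B}$$

### 2.2. Proof of (3), (2a) and (2b)

Suppose $d_2=1$ and $a+1\ge vb$. Then $t=c_1y^b$, and the polynomial in (3) is $p=y^{a+1-vb}h_v$. By (B), in $D$ we have
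$$gp=y^{a+1-vb}(t^{v+1}-u^{v+1})=c_1^{v+1}y^e.$$
So $g$ is a nonzerodivisor of $D$, and (A) gives $JD=(gp):g=(p)$. Thus $J=P+(p)$, which is (3).

Now let $d_1=d_2=1$, so that $v=\lceil(a_1+1)/b_1\rceil$ and $w=\lceil(a+1)/b\rceil$. If $v<w$, then $a+1>vb$, so (2a) is a case of (3). Replacing $F$ by $-F$ and exchanging the two blocks of variables exchanges $c_1$ with $c_2$ and $v$ with $w$. This turns (2a) into (2b).

### 2.3. Proof of (2c)

Here $u=c_2x_1^{b_1}$ and $t=c_1y^b$. Since $I\subset Q$, we may compute $Q:g$ in $R/I=E[x_1,y]$, where $E$ is the subring generated by the other variables. As a polynomial in $y$, the element $g$ has unit leading coefficient. So $g$ is a nonzerodivisor, and $E[x_1,y]/(g)$ is free over $E[x_1]$. In particular, $u$ is a nonzerodivisor modulo $g$.

Put $\xi=x_1^{a_1+1-(v-1)b_1}$ and $\eta=y^{a+1-(v-1)b}$. Because $v=w$, these exponents lie in $[1,b_1]$ and $[1,b]$ respectively. In $R/I$ we therefore have
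$$\xi\mid u,\qquad\eta\mid t,\qquad Q=(\xi u^v,\eta t^v),\qquad p=h_v,\qquad q=\xi\eta h_{v-1}.$$
Both $gp=t^{v+1}-u^{v+1}$ and $gq=\xi\eta(t^v-u^v)$ lie in $Q$. Hence $(p,q)\subset Q:g$.

Conversely, let $gf\in Q$, and write $gf=\beta t^v-\alpha u^v$ with $\alpha\in(\xi)$ and $\beta\in(\eta)$. Modulo $g$ this reads $(\beta-\alpha)u^v\equiv0$, so $\beta-\alpha=\gamma(t-u)$ for some $\gamma$. Then
$$\delta:=\alpha-\gamma u=\beta-\gamma t\in(\xi)\cap(\eta)=(\xi\eta),$$
and
$$gf=(\gamma t+\delta)t^v-(\gamma u+\delta)u^v=g\,(\gamma h_v+\delta h_{v-1}).$$
Cancelling $g$ gives $f\in(p,q)$. This proves (2c).

### 2.4. Proof of (1)

In cases (a) and (b), parts (2) and (3) give $N$ generators of $J$. For the converse, note that $d_1=1$ forces case (a). So assume that $d_1\ge2$ and that $R/J$ is a complete intersection. We must show that $d_2=1$ and $a+1\ge vb$. Put $L=D_{\mathfrak m}$.

**Step 1: $JL$ is principal.** Fix $i\ne m+1$. Put $(\sigma,\tau)=(t,u)$ if $i\le m$, and $(\sigma,\tau)=(u,t)$ if $i>m+1$. Consider the term $x_i^{e_i-1}\sigma$.

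- It is not in $Q$, because $\sigma\notin Q$ and $\sigma$ does not involve $x_i$.
- It is not divisible by $\tau$, because $\tau$ is coprime to $\sigma$ and involves a variable other than $x_i$. Indeed, $u$ involves $x_1$ and $x_2$, and $t$ involves $y$.

By (A), $\sigma J$ is contained in the monomial ideal $Q+(\tau)$. Hence the monomial $x_i^{e_i-1}$ occurs in no element of $J$. It follows that $x_i^{e_i}$ occurs in no element of $\mathfrak mJ=\sum_jx_jJ$.

The $N-1$ generators $x_i^{e_i}$ of $P$ are therefore linearly independent in the $N$-dimensional space $J/\mathfrak mJ$. By Nakayama's lemma, $JL=(f)$ for some $f$.

**Step 2: $g$ divides $y^e$ in $L$.** By (A), we have $(y^e):g=(f)$ in $L$. So there are $\alpha,\beta\in L$ with
$$y^e=\alpha f,\qquad gf=\beta y^e.$$
Since $y^e$ is a nonzerodivisor, so are $f$ and $\alpha$. Cancelling $f$ gives $g=\alpha\beta$. Cancelling $\alpha$ then gives
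$$(f)=(\alpha f):\alpha\beta=(f):\beta.$$
Thus $\beta$ is a nonzerodivisor on $L/(f)\cong R/J\ne0$. Every nonunit of $L$ is nilpotent in this quotient, so $\beta$ is a unit. Hence $y^e=\beta^{-1}fg$.

**Step 3: the remainder.** If $d_2\ge2$, then both $t$ and $u$ are nilpotent in $L$. So $g$ is nilpotent and cannot divide the nonzerodivisor $y^e$. Hence $d_2=1$ and $g=c_1y^b-u$.

The ring $D/(g)$ is now free over $C$ with basis $1,y,\dots,y^{b-1}$. All variables are nilpotent in it, so it is already local and equals $L/(g)$. Write $e=\ell b+r$ with $0\le r<b$. By Step 2, in $D/(g)$ we have
$$0=c_1^\ell y^e=u^\ell y^r.$$
Thus $u^\ell=0$ in $C$, and (B) gives $\ell\ge v+1$. Therefore $a+b+1=e\ge(v+1)b$, that is, $a+1\ge vb$. ∎

**Remark.** The theorem excludes binomials in which one monomial divides the other, that is, those with $d_1\ge1$ and $d_2=0$. The formula $J=Q:g$ settles these too. There $g=c_1-u$ is a unit modulo $Q$, so $J=Q$ and $R/J$ is a complete intersection.
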